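\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcR}{\mathcal R}
\newcommand{\mcW}{\mathcal W}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{exmple}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\proof}{\noindent{\textsl{Proof}.}\hskip 3pt}
\newcommand{\proofend}{\hfill $\Box$\par\medskip}

\begin{document}

\begin{center}
{\bf\Large
Dihedral actions on Fermat curves,\\
realization spaces,\\ and\\[2pt]
the range of Zariski pairs for line-conic arrangements}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\large\bf Introduction}

\bigskip

We work over $\CC$ throughout. A \emph{line-conic arrangement of type $(m,k)$} is a reduced curve in $\PP^2$ whose components are $m$ smooth conics and $k$ lines. We call it \emph{mild} if each of its singular points is a node, a tacnode ($A_3$) or an ordinary triple point.

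Since the components are smooth, the combinatorial type of an arrangement in the sense of \cite{act} amounts to the following data: the degrees of the components and, for each singular point, the components through it together with their pairwise intersection multiplicities.

\begin{defin}{\rm
Curves $B_1,\dots,B_N$ with the same combinatorial type form a \emph{Zariski $N$-plet} (a \emph{Zariski pair} if $N=2$) if no two of the pairs $(\PP^2,B_i)$ are homeomorphic. The set of all curves with the combinatorial type of $B$ is the \emph{realization space} $\mcR(B)$.}
\end{defin}

Using elliptic dihedral covers, Tokunaga found Zariski pairs of types $(2,3)$ and $(3,1)$, mild ones among them (\cite[Theorem 0.1]{tokunaga}). Further pairs of these two types appear in \cite{absst, bty}. Namba and Tsuchihashi \cite{nt} gave a mild pair of type $(4,0)$, and Oka \cite{oka} gave a pair of type $(3,0)$. Bannai, Guerville-Ball\'e and Shirane \cite{bgs} constructed mild pairs of type $(1,7)$. They asked whether pairs of type $(1,5)$ or $(1,6)$ exist, and they left the type $(2,2)$ undecided. (Their notation lists the lines first.) In the negative direction, there is no Zariski pair of degree at most $5$ (Degtyarev \cite{degtyarev}), and none of type $(1,k)$ with $k\le4$ (Amram and Goren \cite{ag}).

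The purpose of this article is to determine all types with $m\ge1$ for which a Zariski pair exists.

\begin{thm}\label{thm:range}
Let $m\ge1$ and $k\ge0$.
\begin{enumerate}
\item[(i)] A Zariski pair of type $(m,k)$ exists if and only if $3m+k\ge9$. If $3m+k\le8$, the realization space of every arrangement of type $(m,k)$ is irreducible.
\item[(ii)] A mild Zariski pair of type $(m,k)$ exists if and only if $2^m(k+1)\ge16$.
\end{enumerate}
\end{thm}

The least possible number of lines is therefore as follows:
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
number of conics & $1$ & $2$ & $3$ & $\ge4$\\ \hline
arbitrary singularities & $6$ & $3$ & $0$ & $0$\\ \hline
mild arrangements & $7$ & $3$ & $1$ & $0$\\ \hline
\end{tabular}
\end{center}
This settles the three cases left open in \cite{bgs}. It also shows that Tokunaga's degree $7$ is the least possible, both for mild pairs containing a conic and for arbitrary pairs containing a conic and a line.

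The pair of type $(1,6)$ belongs to the first of two series. Let $n\ge5$ be odd, let $\mu_n$ be the group of $n$-th roots of unity, and let $\eta$ be a generator of $\mu_n$. Put
\[
T=\{a+a^{-1}\mid a\in\mu_n\},\qquad \kappa=\eta+\eta^{-1}.
\]
The set $T$ has $(n+1)/2$ elements.

\medskip
\noindent{\bf Line-conic arrangement 1.} $B_1(\eta)$ is the projective closure of
\[
(x^2-\kappa xy+y^2+\kappa^2-4)\prod_{c\in T}(x-c)(y-c)=0 .
\]
Its type is $(1,n+1)$.

\medskip
\noindent{\bf Line-conic arrangement 2.} $B_2(\eta)$ is the projective closure of
\[
(u^2-4v)\bigl(u^2-(\kappa+2)v+\kappa^2-4\bigr)\prod_{c\in T}(v-cu+c^2)=0 .
\]
Its type is $(2,(n+1)/2)$.

\begin{thm}\label{thm:series}
Let $\eta,\eta'$ be generators of $\mu_n$ and let $j\in\{1,2\}$. The curves $B_j(\eta)$ and $B_j(\eta')$ are Galois conjugate and have the same combinatorial type. The pairs $(\PP^2,B_j(\eta))$ and $(\PP^2,B_j(\eta'))$ are homeomorphic if and only if $\eta'=\eta^{\pm1}$. Thus each series gives a Zariski $\phi(n)/2$-plet, where $\phi$ is Euler's function.
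\end{thm}

To prove Theorem~\ref{thm:series}, we show that the embedded topology determines the action of a dihedral group on the homology of a Fermat curve. The Lefschetz formula then recovers $\eta^{\pm1}$.

Several ingredients have precedents. Restricting a cyclic cover of $\PP^2$ to a component is the idea behind the invariants of \cite{gm, shirane}, although in our case the restricted cover is connected. Zariski multiplets indexed by roots of unity, for curves of another kind, are found in \cite{acm}. Arrangement 2 is a degenerate Poncelet polygon for two tangent conics, and Poncelet polygons were used to construct Zariski pairs in \cite{bmsty}. Our irreducibility proofs add components one at a time, as in \cite{ny, bgs, ag}.

\begin{rem}{\rm
We do not treat line arrangements $(m=0)$, and we make no claim that the curves in Theorem~\ref{thm:series} have different fundamental groups. We also leave open whether a line-conic Zariski triple of degree $7$ exists. The candidate proposed in \cite{tokunaga} was ruled out in \cite{bty}, and a triple of type $(3,2)$ is given in \cite{bt}.}
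\end{rem}

There are five sections. In \S1 we collect elementary facts on realization spaces. We study Fermat curves in \S2 and deduce Theorem~\ref{thm:series} in \S3. The non-existence results occupy \S4. In \S5 we complete the proof of Theorem~\ref{thm:range} and write down the smallest examples.

\section{Realization spaces}

The homeomorphism type of $(\PP^2,B)$ is constant in a connected equisingular family (see \cite{act}), and complex conjugation is a homeomorphism of $\PP^2$. Hence we have:

\begin{lem}\label{lem:conj}
If $\mcR(B)$ is the union of an irreducible constructible set and its complex conjugate, then $B$ is not a member of a Zariski pair.
\end{lem}

A \emph{marking} of an arrangement $B$ consists of a numbering of its components and a list of distinct singular points which includes all those that are not nodes. Let $\mcW$ be the set of marked arrangements having the same degrees as $B$, and the same incidences and intersection multiplicities at the marked points. By B\'ezout's theorem these data determine the number of unmarked nodes on each pair of components. So forgetting the marking maps $\mcW$ onto $\mcR(B)$.

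Inside a product of projective spaces, $\mcW$ is defined by two sets of conditions.
\begin{itemize}
\item \emph{Closed conditions}: the prescribed incidences hold, and the intersection multiplicities are at least the prescribed ones.
\item \emph{Open conditions}: the curves are smooth and distinct, the points are distinct, and there is no further incidence or contact.
\end{itemize}
To prove that $\mcW$ is irreducible, it is therefore enough to cover it by an irreducible family whose members satisfy the closed conditions. As $\mathrm{PGL}_3(\CC)$ is irreducible, we may do so up to projective equivalence.

\begin{lem}\label{lem:steps}
Suppose that all members of $\mcW$ are obtained by one fixed sequence of steps of the following kinds, and that these steps enforce all the closed conditions:
\begin{enumerate}
\item[(a)] choosing a point in $\PP^2$ or on a given component, or intersecting two given lines;
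\item[(b)] choosing a line through at most two given points, or taking the tangent line to a given conic at a given point;
\item[(c)] choosing a conic which contains a given subscheme of length at most $5$;
\item[(d)] taking the second root of a quadratic equation of which one root is given.
\end{enumerate}
Here ``given'' means determined algebraically by the preceding steps. Then $\mcW$ and $\mcR(B)$ are irreducible.
\end{lem}

\proof Over an open set containing the data which come from $\mcW$, each step is a morphism or the passage to a smooth family with irreducible fibers. For (c), note that conics cut out the complete linear series of degree $4$ on a smooth conic. Hence a subscheme of length at most $5$ of a smooth conic imposes independent conditions. \proofend

\section{Dihedral actions on Fermat curves}

Keep $n$ and $T$ as in the Introduction. In this section $\eta$ is any element of $\mu_n$. The map
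\[
g_\eta:\PP^1\to\PP^1,\qquad g_\eta(t)=\frac t\eta+\frac\eta t ,
\]
is the quotient by the involution $t\mapsto\eta^2/t$, and $g_\eta^{-1}(T)=\mu_n$. Put $U=\PP^1\setminus\mu_n$ and $Y=\PP^1\setminus T$, and define
\[
N_\eta=\{\text{loops $\gamma$ in $U$}\mid \text{$g_\eta\circ\gamma$ is contractible in $Y$}\}.
\]

Let $\mcF$ be the smooth projective curve $w^n=t^n-1$, and let $\mcF^\circ\subset\mcF$ be the part lying over $U$. Then $\mcF^\circ\to U$ is an unramified $\mu_n$-cover with covering transformations $\delta_\epsilon(t,w)=(t,\epsilon w)$. Since $n$ is odd,
\[
\iota_\eta(t,w)=\Bigl(\frac{\eta^2}{t},\,-\frac{\eta w}{t}\Bigr)
\]
is an involution of $\mcF$. It commutes with every $\delta_\epsilon$, and
\begin{equation}\label{eq:rot}
\iota_\eta\iota_1(t,w)=(\eta^2t,\eta w).
\end{equation}
The $\iota_\eta$ are thus the reflections of a dihedral group of order $2n$.

\begin{lem}\label{lem:eigen}
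All lifts to $\mcF^\circ$ of loops in $N_\eta$ are closed. Their classes span the $(-1)$-eigenspace $E_\eta$ of $\iota_\eta$ on $H_1(\mcF,\QQ)$.
\end{lem}

\proof Put $G=\mcF^\circ/\langle\iota_\eta\rangle$. If $\delta_\epsilon p=\iota_\eta p$ for some $p\in\mcF^\circ$, then $\delta_\epsilon^2p=p$, so $\epsilon=1$ because $n$ is odd. Hence $\mu_n$ acts freely on $G$. Consequently $G\to Y$ is an unramified $\mu_n$-cover, and $\mcF^\circ\to U$ is its pull-back by $g_\eta$. It follows that the lifts of loops in $N_\eta$ are exactly the loops in $\mcF^\circ$ which become contractible in $G$.

The involution $\iota_\eta$ fixes the points over $t=-\eta$, and $-\eta\in U$. Take one of them as base point. Every loop in $G$ then lifts to a closed path, so $\pi_1(\mcF^\circ)\to\pi_1(G)$ is surjective. Its kernel therefore spans the kernel of $H_1(\mcF^\circ,\QQ)\to H_1(G,\QQ)$, which is the $(-1)$-eigenspace of $\iota_\eta$. The lemma follows, since $H_1(\mcF^\circ,\QQ)\to H_1(\mcF,\QQ)$ is surjective and equivariant. \proofend

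\begin{prop}\label{prop:rigid}
Let $\eta,\eta'\in\mu_n\setminus\{1\}$. If a self-homeomorphism $h$ of $(\PP^1,\mu_n)$ takes the unordered pair $\{N_1,N_\eta\}$ to $\{N_1,N_{\eta'}\}$, then $\eta'=\eta^{\pm1}$.
\end{prop}

\proof The monodromy of $\mcF^\circ\to U$ has the same value on all small positive loops around points of $\mu_n$. Hence $h$ lifts to a homeomorphism $\tilde h$ of $\mcF$ with $\tilde h\delta_\epsilon\tilde h^{-1}=\delta_\epsilon^{\pm1}$, where the sign records whether $h$ preserves the orientation.

By Lemma~\ref{lem:eigen}, $\tilde h_*$ takes $\{E_1,E_\eta\}$ to $\{E_1,E_{\eta'}\}$. The $(+1)$-eigenspace of $\iota_\eta$ is the orthogonal complement of $E_\eta$ for the intersection form, and $\tilde h_*$ preserves this form up to sign. So on $H_1(\mcF,\QQ)$ the map $\tilde h_*$ conjugates $\{\iota_1,\iota_\eta\}$ to $\{\iota_1,\iota_{\eta'}\}$. In particular it conjugates $\iota_\eta\iota_1$ to $(\iota_{\eta'}\iota_1)^{\pm1}$.

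By (\ref{eq:rot}), the automorphism $\delta_\epsilon\iota_\eta\iota_1$ is $(t,w)\mapsto(\eta^2t,\epsilon\eta w)$. As $\eta^2\ne1$, its fixed points lie over $t=0$ and $t=\infty$. The $n$ points over $0$ are fixed if $\epsilon=\eta^{-1}$, and none of them is fixed otherwise. The $n$ points over $\infty$ are distinguished by the value of $w/t$. They are fixed if $\epsilon=\eta$, and none of them is fixed otherwise. The Lefschetz formula gives
\[
\mathrm{tr}\bigl(\delta_\epsilon\iota_\eta\iota_1\mid H_1(\mcF,\QQ)\bigr)=
\begin{cases}2-n&\text{if }\epsilon=\eta^{\pm1},\\ 2&\text{otherwise.}\end{cases}
\]
This trace does not change when $\delta_\epsilon$ or $\iota_\eta\iota_1$ is inverted. Comparing the traces for $\eta$ and $\eta'$, we obtain $\{\eta^{\pm1}\}=\{\eta'^{\pm1}\}$. \proofend

\section{Applications}

A homeomorphism $(\PP^2,B)\to(\PP^2,B')$ between line-conic arrangements preserves the singular points, since these are the points where the curve is not a topological manifold. It therefore maps components to components. It preserves their degrees, which can be read from their homology classes up to sign. It also maps nodes to nodes.

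\medskip

{\sl Proof of Theorem~\ref{thm:series}.} An automorphism of $\CC$ sending $\eta$ to $\eta'$ preserves $T$ and takes $B_j(\eta)$ to $B_j(\eta')$. It preserves degrees, incidences and intersection multiplicities, so the combinatorial types agree. Clearly $B_j(\eta^{-1})=B_j(\eta)$. Now let $h:(\PP^2,B_j(\eta))\to(\PP^2,B_j(\eta'))$ be a homeomorphism, and put
\[
\nu_\eta(t)=(g_1(t),g_\eta(t)).
\]
Direct substitution shows that $\nu_\eta$ parametrizes the curve $x^2-\kappa xy+y^2+\kappa^2-4=0$.

\medskip

{\sl Line-conic arrangement 1.} The map $\nu_\eta$ is an isomorphism from $\PP^1$ onto the conic $C_\eta\subset B_1(\eta)$. Let $A_x$ be the union of the lines $x=c$ $(c\in T)$, and define $A_y$ in the same way. The common point of the lines of $A_x$ and that of the lines of $A_y$ are not on $C_\eta$. They are the only points which lie on at least three of the lines. So $h$ preserves or exchanges $A_x$ and $A_y$, and $h(C_\eta)=C_{\eta'}$.

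We have $\nu_\eta^{-1}(A_x)=\nu_\eta^{-1}(A_y)=\mu_n$. The projection $x:\PP^2\setminus A_x\to Y$ is a fiber bundle with fiber $\CC$, and so it induces an isomorphism of fundamental groups. Hence $N_1$ is the set of loops in $U$ whose image under $\nu_\eta$ is contractible in $\PP^2\setminus A_x$. Likewise, $N_\eta$ is the set of loops whose image is contractible in $\PP^2\setminus A_y$. Proposition~\ref{prop:rigid}, applied to $\nu_{\eta'}^{-1}h\nu_\eta$, gives $\eta'=\eta^{\pm1}$.

\medskip

{\sl Line-conic arrangement 2.} The map $(x,y)\mapsto(u,v)=(x+y,xy)$ is a double cover $\PP^1\times\PP^1\to\PP^2$ branched along the conic $C_0:u^2=4v$. The preimage of the union of the lines is $A_x\cup A_y$, where now $A_x=T\times\PP^1$ and $A_y=\PP^1\times T$. The preimage of the second conic is $D_\eta=\nu_\eta(\PP^1)\subset\PP^1\times\PP^1$. The only singular point of $D_\eta$ is $\nu_\eta(0)=\nu_\eta(\infty)$, and $\nu_\eta$ maps $\CC^*$ isomorphically onto the rest of $D_\eta$.

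Each line of $B_2(\eta)$ meets $C_0$ in one point, while the lines with $c\neq2$ meet the second conic in two points. So $h(C_0)=C_0$. Since $\PP^2\setminus C_0$ has only one connected double cover, $h$ lifts to a homeomorphism $H$ of $\PP^1\times\PP^1$. Two components of $A_x\cup A_y$ are disjoint exactly when they belong to the same ruling, so $H$ preserves or exchanges $A_x$ and $A_y$.

Moreover $H(D_\eta)=D_{\eta'}$. Hence $H$ induces a homeomorphism of $\CC^*$, which extends to a homeomorphism of $(\PP^1,\mu_n)$. The complements of $A_x$ and $A_y$ are $Y\times\PP^1$ and $\PP^1\times Y$. Thus $N_1$ and $N_\eta$ again consist of the loops which become contractible in these complements, and Proposition~\ref{prop:rigid} applies. \proofend

\section{Arrangements with few components}

\subsection{One conic}

Let $B$ be of type $(1,k)$ and identify its conic $C$ with $\PP^1$. We write $\langle a,b\rangle$ for the line cutting out the divisor $a+b$ on $C$, so that $\langle a,a\rangle$ is a tangent line. Three lines are concurrent if and only if the binary quadratic forms defining their divisors are linearly dependent. A point $P\notin C$ corresponds to an involution $\sigma_P$ of $\PP^1$, and the lines through $P$ are the $\langle a,\sigma_P(a)\rangle$. The involution is determined by its two fixed points.

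By a \emph{vertex} we mean a point where $C$ meets a line of $B$. By an \emph{outer point} we mean a point off $C$ lying on at least three lines of $B$. Mark all vertices and all outer points. The vertices determine the lines, and the only closed conditions left are that $b=\sigma_P(a)$ whenever $\langle a,b\rangle$ has to pass through the outer point $P$.

If $k\le5$, there are at most two outer points. If there are two, then $k=5$ and the line joining them belongs to $B$.

\begin{prop}\label{prop:one}
Suppose that $k\le5$, or that $k=6$ and $B$ is mild with at most two outer points. Then $\mcW$ is the union of an irreducible constructible set and its complex conjugate. If $k\le5$, then $\mcR(B)$ is irreducible.
\end{prop}

\proof Denote the outer points, as far as they exist, by $P$ and $Q$. Regard each line of $B$ which contains exactly one outer point as an edge joining its vertices, colored by that outer point. A tangent line is a loop. Let $\Gamma$ be the graph formed by these edges.

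Distinct edges of the same color have no common vertex. So a connected component of $\Gamma$ is either a cycle of even length at least $4$, or a path with loops attached at none, one or both of its ends. We call the component \emph{closed} if it is such a cycle or has two loops.

Order the fixed points of each involution so that the loops of its color come first, following their numbering. Given these ordered fixed points, a component with exactly one loop is determined. A path without loops is determined by its first vertex, which can be chosen freely. If $PQ$ is a line of $B$, its vertices do not belong to $\Gamma$. All remaining vertices can be chosen freely.

\medskip

{\sl Case 1: $\Gamma$ has no closed component.} If $B$ has no line joining two outer points, the fixed points can be chosen freely. If $B$ contains $PQ=\langle0,\infty\rangle$, they are $(\alpha,-\alpha)$ and $(\beta,-\beta)$. If $B$ contains $PQ=\langle\infty,\infty\rangle$, they are $(\alpha,\infty)$ and $(\beta,\infty)$. Here $\alpha$ and $\beta$ are free parameters, so $\mcW$ is irreducible in each case.

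\medskip

{\sl Case 2: $\Gamma$ has a closed component.} Then there are two outer points. If $k=5$, the graph $\Gamma$ has four edges. If $B$ is mild, a loop meets no other edge. The closed component is therefore a $2e$-cycle, or a path with $e$ vertices and two loops, where $e\in\{2,3\}$.

In either case $\sigma_Q\sigma_P$ has an orbit of exactly $e$ points, and so it has order $e$. Its two fixed points are exchanged by $\sigma_P$ and by $\sigma_Q$, so they are the points of $PQ\cap C$. Put them at $0$ and $\infty$, in the order of the marking if they are marked. After scaling the coordinate, we have
\[
\sigma_P(t)=1/t,\qquad \sigma_Q(t)=\beta^2/t,
\]
with ordered fixed points $(1,-1)$ and $(\beta,-\beta)$, where $\beta^2$ has order $e$.

If $e=2$, then $\beta=\pm\sqrt{-1}$. For either value, $\sigma_Q$ exchanges $\pm1$, $\sigma_P$ exchanges $\pm\beta$, and a general point lies on an alternating $4$-cycle. So closed components impose no further condition.

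If $e=3$, the closed component is all of $\Gamma$. If it is a path, its vertices are $1$, $\beta^2$ and $\beta^{-2}=\beta$, so $\beta^3=1$. If it is a $6$-cycle, there are no loops, and we may choose the sign of $\beta$ so that $\beta^3=1$. The first vertex of the cycle is then free.

Thus $\beta$ always takes one of two values $\beta_0$ and $\beta_0^{-1}=\overline{\beta_0}$. Each value gives an irreducible family, and the two families are complex conjugate. For $k=5$ they are also exchanged by $t\mapsto1/t$, followed by renumbering the vertices $0$ and $\infty$, which are both nodes of $B$. Hence they have the same image in $\mcR(B)$. \proofend

\begin{prop}\label{prop:six}
There is no mild Zariski pair of type $(1,6)$.
\end{prop}

\proof Let $B$ be mild of type $(1,6)$. By Lemma~\ref{lem:conj} and Proposition~\ref{prop:one}, we may assume that $B$ has three outer points $P_1,P_2,P_3$.

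Suppose that a line $L$ of $B$ is not tangent to $C$ and contains at most two triple points. Each of these is a vertex of $B-L$ or the intersection of two of its lines. So $B$ is obtained from the marked arrangement $B-L$ by steps (a) and (b) of Lemma~\ref{lem:steps}. By Proposition~\ref{prop:one} for $B-L$, Lemma~\ref{lem:conj} then applies to $B$. We may therefore assume:
\begin{center}
$(\ast)$ every line of $B$ is tangent to $C$ or contains at least three triple points.
\end{center}

The six lines must be the sides $S_i$ of the triangle $P_1P_2P_3$, with $S_i$ opposite to $P_i$, and one further line $M_i$ through each $P_i$. Their other intersection points are
\[
F_i=S_i\cap M_i,\qquad V_i=M_j\cap M_l\qquad(\{i,j,l\}=\{1,2,3\}),
\]
and each $F_i$ lies on only two of the lines. As $B$ is mild, no line of $B$ through a triple point on $C$ is tangent to $C$. Together with $(\ast)$, this shows that $S_i$ is tangent to $C$ if and only if $F_i\notin C$. Note also that the six lines cannot all be tangent, since three of them pass through $P_1$.

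\medskip

{\sl Case 1: the $M_i$ are concurrent.} Then $M_i$, too, is tangent if and only if $F_i\notin C$. Choose coordinates in which the lines are $x=\pm y$, $y=\pm z$, $z=\pm x$, and $F_1,F_2,F_3$ are the coordinate points. If all $F_i$ lie on $C$, then $C$ varies in a linear system and $\mcR(B)$ is irreducible.

Otherwise we may assume that $F_3=(0:0:1)\notin C$. Then $C$ is tangent to the lines $x=\pm y$, so its equation is
\[
(z+ax+by)^2=c(x^2-y^2),\qquad c\ne0 .
\]
If $F_2\notin C$, tangency to $z=\pm x$ gives $c=(a+1)^2-b^2=(a-1)^2-b^2$. Then $a=0$ and $F_1\notin C$, so all six lines are tangent, which is impossible. Hence $F_2\in C$, and by symmetry $F_1\in C$. These conditions read $c=a^2$ and $b=\pm\sqrt{-1}\,a$, and Lemma~\ref{lem:conj} applies.

\medskip

{\sl Case 2: the $M_i$ are not concurrent.} By $(\ast)$, either $M_i$ is tangent to $C$, or exactly two of its points $F_i,V_j,V_l$ lie on $C$. If no $V_i$ were on $C$, all six lines would be tangent. After renumbering, three possibilities remain:
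\begin{center}
\begin{tabular}{|c|c|c|}\hline
 & triple points on $C$ & tangent lines\\ \hline
(A) & $V_1,V_2,V_3$ & $S_1,S_2,S_3$\\
(B) & $V_1,V_2,F_1,F_2$ & $S_3$\\
(C) & $V_3,F_1,F_2$ & $S_3,M_3$\\ \hline
\end{tabular}
\end{center}
Since $S_3=P_1P_2$ is always tangent, we can choose the coordinate on $C$ so that
\[
S_3=\langle\infty,\infty\rangle,\qquad\sigma_{P_1}(t)=1-t,\qquad\sigma_{P_2}(t)=-1-t .
\]
Then $S_1$ and $S_2$ correspond to polynomials $t^2+t+p_1$ and $t^2-t+p_2$. Write $M_3=\langle a,b\rangle$ and $s=a+b$. The lines $S_1,S_2,M_3$ are concurrent if and only if
\begin{equation}\label{eq:conc}
2ab=(1-s)p_1+(1+s)p_2 .
\end{equation}

In case (A), put $v=V_3$. Then $p_1=p_2=1/4$ and $\{a,b\}=\{1-v,-1-v\}$, so (\ref{eq:conc}) becomes $v^2=5/4$. The two resulting arrangements are projectively equivalent through $t\mapsto-t$.

In case (B), put $a=V_2$ and $b=V_1$. Then $F_1=1-a$ and $F_2=-1-b$, whence $p_1=-(a-1)(a-2)$ and $p_2=-(b+1)(b+2)$. With $d=a-b$, equation (\ref{eq:conc}) becomes
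\[
d(s^2+3)=4(s^2+1).
\]

In case (C), put $v=V_3$. Then $a=b$, $p_1=-(v-1)(v-2)$ and $p_2=-(v+1)(v+2)$, and (\ref{eq:conc}) becomes
\[
a^2+6av+v^2+2=0 .
\]

The last two equations define irreducible curves, and in each case the parameters determine the arrangement. So $\mcR(B)$ is irreducible in all three cases. \proofend

\subsection{Two conics}

\begin{prop}\label{prop:two}
If $B$ is of type $(2,k)$ with $k\le2$, then $\mcR(B)$ is irreducible.
\end{prop}

\proof Write $B=C_1+C_2+L_1+L_2$ and $v=L_1\cap L_2$. For $k\le1$, Cases 1 and 3 below apply with the missing lines omitted.

Let $\Delta$ be the divisor of degree $4$ cut out on $C_1$ by $C_2$, and call its points \emph{base points}. We call a line a \emph{bitangent} if it touches $C_1$ and $C_2$ at distinct points. A bitangent contains no base point. For any other line, the closed conditions relative to $C_1+C_2$ are of one of two kinds: it passes through at most two prescribed base points, or it touches one conic at a prescribed point, which may be a base point. Such a line can be chosen by steps (a) and (b).

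In Cases 1--3 we mark the base points and all singular points other than nodes, and apply Lemma~\ref{lem:steps}.

\medskip

{\sl Case 1: there is no bitangent, and $v$ lies on both conics or on neither.} Choose $C_1$, $\Delta$, $C_2$, $L_1$ and $L_2$ in this order.

\medskip

{\sl Case 2: there is no bitangent, and $v$ lies on exactly one conic, say $C_2$.} Choose $C_1$, $\Delta$, and those $L_i$ which touch $C_1$, together with their points of contact. Next choose $v$ on the lines already chosen, and let $C_2$ be the conic containing $\Delta$ and $v$. These lines are subject to no further condition, since tangency to $C_2$ would occur at $v$ and make them bitangents.

A remaining line passes through $v$ and has intersection number $2$ with $C_2$. So it is subject to at most one more condition: it passes through a base point, or it touches $C_2$ at $v$. It is chosen by step (b).

\medskip

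{\sl Case 3: $L_1$ is a bitangent.} Let $w_i$ be its point of contact with $C_i$. Choose $C_1$, $\Delta$, $w_1$ and $L_1$. The pencil of conics containing $\Delta$ defines a map $L_1\to\PP^1$ of degree $2$, whose ramification points are $w_1$ and $w_2$. So step (d) determines $w_2$, and hence $C_2$.

If $L_2$ is not a bitangent and $v\ne w_1,w_2$, choose $L_2$ as in Case 1. If $v$ is one of the $w_i$, we may assume $v=w_2$ by renumbering the conics. Then $L_2$ is transversal to $C_2$ and contains at most one base point. If it does not touch $C_1$, it is chosen by step (b). If it touches $C_1$ away from the base points, it is the second tangent from $w_2$ to $C_1$, given by step (d).

\medskip

Two configurations are left over from Case 3, and for these we do not mark the nodes. In both of them $L_1$ and $L_2$ touch $C_1$, so we may take
\[
C_1=\{(1:t:t^2)\},\qquad L_1:z=0,\qquad L_2:x=0 .
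\]

{\sl Case 4: both lines are bitangents.} The equation of $C_2$ is $(ax+y+cz)^2=e^2xz$ with $ace\neq0$, and $\Delta$ is given by
\[
\bigl(a+(1-e)t+ct^2\bigr)\bigl(a+(1+e)t+ct^2\bigr)=0 .
\]
The two factors have no common root. They cannot both have a double root, because $e\ne0$. So either $\Delta$ is reduced, which is an open condition on $(a,c,e)$, or we have $4ac=(1-e)^2$ after changing the sign of $e$ if necessary. Both families are irreducible.

\medskip

{\sl Case 5: $L_2$ passes through $w_2$ and touches $C_1$ at a base point.} The equation of $C_2$ is $ax^2+bxz+cyz=0$ with $ac\ne0$, and the other base points are the roots of $a+bt^2+ct^3$. Either these roots are distinct, which is an open condition, or the polynomial equals $c(t-r)^2(t+r/2)$ with $r\neq0$. Again both families are irreducible. \proofend

\subsection{Three conics}

\begin{prop}\label{prop:three}
If $B$ is mild of type $(3,0)$, then $\mcR(B)$ is irreducible.
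\end{prop}

\proof Let $r$ be the number of triple points of $B=C_1+C_2+C_3$, and let $n_{ij}$ be the number of tacnodes of $C_i+C_j$. Then $r+2n_{ij}\le4$. We number the conics so that $n_{12}\ge n_{13}\ge n_{23}$.

Choose $C_1$, the triple points, the tacnodes of $C_1+C_2$, and then $C_2$. Once its points of contact with $C_1$ and $C_2$ are chosen, $C_3$ has to contain a given scheme of length $r+2n_{13}+2n_{23}$. If this length is at most $5$, Lemma~\ref{lem:steps} applies. Otherwise we are in one of two cases.

\medskip

{\sl Case 1: $r=2$ and all $n_{ij}=1$.} Choose only the point of contact of $C_3$ with $C_1$. The conics which touch $C_1$ there and pass through the triple points form a pencil containing $C_1$. Its moving part defines a map $C_2\to\PP^1$ of degree $2$, ramified at the tacnodes of $C_1+C_2$ and $C_2+C_3$. So step (d) determines the latter tacnode, and hence $C_3$.

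\medskip

{\sl Case 2: $r=0$, $n_{12}=n_{13}=2$ and $n_{23}\ge1$.} We can scale the equations $q_i$ of $C_i$ so that $q_2=q_1+l^2$ and $q_3=q_1+l'^2$ for linear forms $l,l'$. With $f=l'-l$ and $f'=l'+l$ we have
\[
q_1=q_2-\tfrac14(f'-f)^2,\qquad q_3=q_2+ff' .
\]
A common zero of $f$ and $f'$ on $C_2$ would lie on all three conics, so there is none. Hence $n_{23}$ is the number of the lines $f=0$, $f'=0$ which touch $C_2$. Changing the sign of $l$ if necessary, we may assume that $f=0$ does.

The triples $(q_2,f,f')$ with $q_2$ nondegenerate and $f=0$ tangent to $q_2=0$ form an irreducible variety. So do the triples for which both lines are tangent. In the variety corresponding to $n_{23}$, the triples giving no further incidence or contact form an open subset, and this subset maps onto $\mcR(B)$. \proofend

\section{Proof of Theorem~\ref{thm:range}}

{\sl Non-existence.} The inequality $3m+k\le8$ means that $m=1$, $k\le5$ or $m=2$, $k\le2$. By Propositions~\ref{prop:one} and~\ref{prop:two}, all realization spaces of these types are irreducible, and so they contain no Zariski pair. The only other types with $2^m(k+1)<16$ are $(1,6)$ and $(3,0)$. They have no mild Zariski pair by Propositions~\ref{prop:six} and~\ref{prop:three}.

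\medskip

{\sl Existence.} Let $(B,B')$ be a Zariski pair in which every component contains a singular point other than a node. Add the same numbers of general lines and general conics to $B$ and to $B'$. The new curves have the same combinatorial type, and they are mild if $B$ is mild. The added components are exactly those on which all singular points are nodes. A homeomorphism between the new pairs would therefore take $B$ to $B'$. So the new curves form a Zariski pair, and it suffices to find such a pair $(B,B')$ for each minimal type in the two ranges.

For (i), the minimal types are $(1,6)$, $(2,3)$ and $(3,0)$. The first two are provided by Theorem~\ref{thm:series} with $n=5$. Here every component contains a singular point other than a node. Indeed, all vertices of $B_1(\eta)$ are triple points. In $B_2(\eta)$ all lines touch $C_0$, and the line with $c=2$ also touches the second conic.

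A Zariski pair consisting of three smooth conics is given in \cite{oka} (see also \cite[\S3.3]{bgs}). Each of its conics contains a singular point other than a node. Otherwise the curve would consist of two conics and a general third one, and its realization space would be irreducible by Proposition~\ref{prop:two}.

For (ii), the minimal types are $(1,7)$, $(2,3)$, $(3,1)$ and $(4,0)$. The following mild Zariski pairs are known, and in each of them every component contains a tacnode or a triple point.
\begin{itemize}
\item Type $(1,7)$: the pair with seven ordinary triple points and two tacnodes in \cite[\S2.2]{bgs}.
\item Types $(2,3)$ and $(3,1)$: the pairs in \cite[Theorem 0.1]{tokunaga} labeled $(a)$, with explicit equations in \cite[\S5]{tokunaga}.
\item Type $(4,0)$: the pair in \cite{nt}, in which each of two transversal conics touches each of two other transversal conics at two points.
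\end{itemize}
This completes the proof. \proofend

\begin{exmple}{\rm
For $n=5$, the two curves
\[
(x-2)(x^2+x-1)(y-2)(y^2+y-1)(x^2-\kappa xy+y^2+\kappa^2-4)=0,
\]
where $\kappa=(-1\pm\sqrt5)/2$, form a Zariski pair of degree $8$ with one conic. Their singularities are $2D_6+5D_4+4A_1$. By Theorem~\ref{thm:range}, no pair with one conic has smaller degree, and no pair of this type is mild.}
\end{exmple}

\begin{exmple}{\rm
For $n=7$, let $c_1,c_2,c_3$ be the roots of $c^3+c^2-2c-1$. The three curves
\[
(u^2-4v)\bigl(u^2-(\kappa+2)v+\kappa^2-4\bigr)(v-2u+4)\prod_{i=1}^3(v-c_iu+c_i^2)=0,
\]
where $\kappa=c_1,c_2,c_3$, are Galois conjugate. They form a Zariski triple of degree $8$ with two conics and four lines.}
\end{exmple}

\begin{thebibliography}{99}

\bibitem{absst} M. Amram, S. Bannai, T. Shirane, U. Sinichkin and H. Tokunaga, \emph{The realization space of a certain conic line arrangement of degree 7 and a $\pi_1$-equivalent Zariski pair}, arXiv:2307.01736.

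\bibitem{ag} M. Amram and G. Goren, \emph{Detecting Zariski pairs by algorithms and computational classification in conic-line arrangements}, arXiv:2601.00463.

\bibitem{acm} E. Artal Bartolo, J. I. Cogolludo-Agust\'{\i}n and J. Mart\'{\i}n-Morales, \emph{Triangular curves and cyclotomic Zariski tuples}, Collect. Math. {\bf 71} (2020).

\bibitem{act} E. Artal Bartolo, J. I. Cogolludo and H. Tokunaga, \emph{A survey on Zariski pairs}, Adv. Stud. Pure Math. {\bf 50} (2008), 1--100.

\bibitem{bgs} S. Bannai, B. Guerville-Ball\'e and T. Shirane, \emph{Zariski pairs of conic-line arrangements with a unique conic}, arXiv:2410.04969.

\bibitem{bmsty} S. Bannai, R. Masuya, T. Shirane, H. Tokunaga and E. Yorisaki, \emph{Poncelet's closure theorem and the embedded topology of conic-line arrangements}, arXiv:2312.01868.

\bibitem{bt} S. Bannai and H. Tokunaga, \emph{Examples of strong Ziegler pairs of conic-line arrangements of degree 7 and 8}, arXiv:2509.08403.

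\bibitem{bty} S. Bannai, H. Tokunaga and E. Yorisaki, \emph{The realization spaces of certain conic-line arrangements of degree 7}, arXiv:2409.05011.

\bibitem{degtyarev} A. Degtyarev, \emph{Isotopic classification of complex plane projective curves of degree 5}, Leningrad Math. J. {\bf 1} (1990).

\bibitem{gm} B. Guerville-Ball\'e and J.-B. Meilhan, \emph{A linking invariant for algebraic curves}, Enseign. Math. {\bf 66} (2020).

\bibitem{nt} M. Namba and H. Tsuchihashi, \emph{On the fundamental groups of Galois covering spaces of the projective plane}, Geom. Dedicata {\bf 105} (2004), 85--105.

\bibitem{ny} S. Nazir and M. Yoshinaga, \emph{On the connectivity of the realization spaces of line arrangements}, arXiv:1009.0202.

\bibitem{oka} M. Oka, \emph{Zariski pairs on sextics II}, in: Singularity Theory, World Scientific, 2007, 837--863.

\bibitem{shirane} T. Shirane, \emph{Connected numbers and the embedded topology of plane curves}, Canad. Math. Bull. {\bf 61} (2018).

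\bibitem{tokunaga} H. Tokunaga, \emph{Elliptic dihedral covers in dimension 2, geometry of sections of elliptic surfaces, and Zariski pairs for line-conic arrangements}, arXiv:1111.5924. Published as \emph{Sections of elliptic surfaces and Zariski pairs for conic-line arrangements via dihedral covers}, J. Math. Soc. Japan {\bf 66} (2014), 613--640.

\end{thebibliography}

\end{document}
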